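\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts, amsthm}
\usepackage[hmargin=1in, vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\title{Topology of binary geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A binary geometry is a variety cut out by $u$-equations and stratified by the independent sets of a graph. In the standard examples the independence complex is a sphere and the nonnegative part of the variety is a ball. We study whether the equations force such behavior. For a smooth binary geometry with symmetric exponents and dimension at most $24$, we prove that the nonnegative part and all of its faces are contractible, and that the independence complex is a homology sphere. The complex is a homology sphere in every dimension if the nonnegative part is connected, or if the graph has maximum degree at most $23$. The proof rests on a congruence modulo $24$ for sums of Rogers dilogarithms.
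\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a simple graph on $[n]:=\{1,\ldots,n\}$, and let $A=(a_{ij})$ be an $n\times n$ matrix of nonnegative integers with $a_{ij}>0$ exactly when $ij$ is an edge. The \defn{$u$-equations} of $A$ are
\begin{equation}\label{eq:u}
u_i+\prod_{j=1}^n u_j^{a_{ij}}=1 \qquad (i\in[n]).
\end{equation}
If $u_i=0$, then $u_j=1$ for each neighbor $j$ of $i$. The vanishing coordinates of a solution therefore form an \defn{anticlique}, or independent set, of $\Gamma$. Let $\cI$ be the simplicial complex of anticliques and let $d$ be the largest size of an anticlique. The solution scheme $\cU$ is a \defn{binary geometry} if, for every anticlique $I$, the locus $\cU_I$ where $u_i=0$ for all $i\in I$ is irreducible of dimension $d-|I|$.

The first example is the partial compactification of $\mathcal M_{0,d+3}$ by dihedral coordinates \cite{Bro}. Arkani-Hamed, He, Lam and Thomas \cite{AHLT,AHL} attached a binary geometry to each Dynkin diagram. Further examples come from generalized permutohedra and pellytopes \cite{HLRZ,BTT} and from algebras of finite representation type \cite{AFPST}. The general definition is Lam's \cite{Lam}.

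The basic problem in this subject is to determine which complexes $\cI$ can occur; see \cite{AHLT,HLRZ,Lam}. In the families just listed, $\cI$ is a sphere and the set $X$ of nonnegative real solutions is a ball. These facts are proved one family at a time, from an explicit parametrization of $\cU$. For an arbitrary binary geometry it is known that $\cI$ is pure and that each face of codimension one lies in two facets \cite{Lam}. Those conditions are local, and do not distinguish a sphere from a torus. This leaves the question of whether $\cI$ must always be a sphere. As far as we know, no global restriction on the topology of $\cI$ or $X$ has been derived from the equations.

\subsection{Main results}
We call $\cU$ \defn{smooth} if each scheme $\cU_I$ is smooth at its nonnegative real points. We call $\cU$ \defn{symmetrizable} if there are positive integers $c_i$ with $c_ia_{ij}=c_ja_{ji}$, and \defn{symmetric} if we may take every $c_i=1$. The geometries of Dynkin type are smooth and symmetrizable, and any geometry whose exponents are all $0$ or $1$ is symmetric. We write $c(J)=\sum_{i\in J}c_i$ and $X_I=X\cap\cU_I$.

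We say that $\cI$ is a \defn{homology sphere} if the link of every face $I$, including $I=\emptyset$, has the integral homology of a sphere of dimension $d-|I|-1$.

\begin{theorem}[see Theorem~\ref{thm:symmetric}]\label{thm:mainsym}
Let $\cU$ be a smooth symmetric binary geometry. Suppose that $d\le 24$, or that every vertex of $\Gamma$ has degree at most $23$. Then $\cI$ is a homology sphere.
\end{theorem}

There is no restriction on the number of variables or on the size of the exponents. For instance, no triangulation of a closed surface other than $S^2$ carries a smooth symmetric binary geometry. The first case of Theorem~\ref{thm:mainsym} comes from the following description of the nonnegative part.

\begin{theorem}[=Theorem~\ref{thm:contractible}]\label{thm:mainX}
Let $\cU$ be a smooth symmetrizable binary geometry. Suppose that $X$ is connected, or that $c(S)\le 24$ for some maximal anticlique $S$. Then, for every anticlique $I$, the space $X_I$ is a compact contractible manifold with boundary of dimension $d-|I|$. Moreover, $\cI$ is a homology sphere.
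\end{theorem}

These theorems do not settle the question in full. We obtain a homology sphere rather than a sphere, and we do not know whether smoothness, symmetrizability or the numerical bounds can be removed.

\subsection{A congruence modulo 24}
Let $L(s)=\Li_2(s)+\frac12\log s\log(1-s)$ be the Rogers dilogarithm. It is continuous and strictly increasing on $[0,1]$, with $L(0)=0$ and $L(s)+L(1-s)=\pi^2/6$. The number $24$ enters through the next result, which needs no smoothness and no bound on $d$.

\begin{theorem}[=Theorem~\ref{thm:congruence}]\label{thm:maincong}
Let $\cU$ be a symmetrizable binary geometry and let $S$ be a maximal anticlique. For every $u\in X$,
\[
\frac{6}{\pi^2}\sum_{i=1}^n c_i\,L(1-u_i)\ \in\ c(S)+24\,\ZZ .
\]
\end{theorem}

\subsection{Morse theory on a polytope}
In Section~\ref{sec:potential} we define a continuous function $W$ on a convex polytope $K$, for which $X$ plays the role of the critical set. Under the smoothness hypothesis, the component of $X$ through a zero-dimensional stratum consists of local minima (Section~\ref{sec:minima}). Since $K$ is contractible, any topology in that component must be killed at a higher critical value. By Theorem~\ref{thm:maincong}, such a value would be higher by at least $4\pi^2$. When $c(S)\le 24$ there is no room for it.

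Equations of the form \eqref{eq:u} are also known as Nahm equations \cite{Nah,Zag}, and $W$ is the potential familiar from that setting. For positive definite $A$ it is convex in logarithmic coordinates, which gives uniqueness of the positive solution; see \cite{VZ}. Our matrices have zero diagonal, so convexity is not available. That symmetry of $A$ makes a dilogarithm sum locally constant is the principle of Frenkel and Szenes \cite{FS}. Exact identities of this kind are known for the Dynkin types \cite{Cha} and for the geometries of \cite{AFPST}. The continuation of the dilogarithm modulo $4\pi^2$ is the one used for the extended Bloch group \cite{Neu,GZ,Zag}. We apply it to compare different real components of one irreducible variety, and we include the short proof that we need.

\section{Binary geometries}

\subsection{Strata}
Put $m_i(u)=\prod_j u_j^{a_{ij}}$ and $F_i=u_i+m_i-1$. So $\cU$ is the closed subscheme of $\CC^n$ defined by $F_1,\ldots,F_n$, and $\cU_I$ is defined by the further equations $u_i=0$ for $i\in I$. Irreducible schemes are nonempty by convention. We allow $n=0$, in which case $\cU$ is a point.

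For an anticlique $I$, let $N(I)$ be the set of vertices adjacent to some element of $I$, and let $R(I)=[n]\setminus(I\cup N(I))$. The link of $I$ in $\cI$ is the anticlique complex of the induced subgraph $\Gamma_{R(I)}$. The following lemma is standard; see \cite{Lam}.

\begin{lemma}\label{lem:strata}
Let $\cU$ be a binary geometry and let $I$ be an anticlique. On $\cU_I$ we have $u_j=1$ for $j\in N(I)$. The coordinates in $R(I)$ identify $\cU_I$ with the scheme defined by the $u$-equations of the submatrix of $A$ on $R(I)$, and this is a binary geometry of dimension $d-|I|$. Every maximal anticlique has $d$ elements.
\end{lemma}

\begin{proof}
Set $u_i=0$ for $i\in I$. For $j\in N(I)$, the polynomial $F_j$ becomes $u_j-1$. After we also set these $u_j$ equal to $1$, the $F_i$ with $i\in I$ vanish, and the remaining equations are the $u$-equations on $R(I)$. If $S$ is a maximal anticlique then $R(S)$ is empty, so $\cU_S$ is a reduced point and $|S|=d$. Thus the largest anticliques of $\Gamma_{R(I)}$ have $d-|I|$ elements. The strata of $\cU_I$ are strata of $\cU$, so they are irreducible of the required dimensions.
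\end{proof}

We call $\cU_I$ the \defn{link} of $\cU$ at $I$. Smoothness and symmetrizability pass to links. For a maximal anticlique $S$, we write $p^S$ for the point $\cU_S$ and call it a \defn{corner}.

The set $X=\cU(\CC)\cap\RR_{\ge0}^n$ is a compact semialgebraic subset of $[0,1]^n$. If $p\in X$ has zero set $I=\{i: p_i=0\}$, then $p_j=1$ for $j\in N(I)$ and $0<p_j<1$ for $j\in R(I)$. We call $p$ \defn{positive} if $I=\emptyset$. Every point of $X$ is a positive point of some link.

\subsection{Local structure}
From now until Section~\ref{sec:examples}, $\cU$ is a symmetrizable binary geometry. We put $b_{ij}=c_ia_{ij}$. The matrix $B=(b_{ij})$ is symmetric, with integer entries and zero diagonal.

Let $p\in X$ have zero set $I$. Define a symmetric matrix $H(p)$, with rows and columns indexed by $R(I)$, by
\[
H(p)_{jl}=b_{jl}+\delta_{jl}\,\frac{c_j\,p_j}{1-p_j}.
\]
Since $m_j(p)=1-p_j$, we have
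\begin{equation}\label{eq:jacobian}
p_l\,\frac{\partial F_j}{\partial u_l}(p)=\frac{1-p_j}{c_j}\,H(p)_{jl}\qquad (j,l\in R(I)).
\end{equation}
Hence $\cU_I$ is smooth at $p$ if and only if
\begin{equation}\label{eq:rank}
\rank H(p)=|R(I)|-(d-|I|).
\end{equation}
This condition always holds at a corner.

Suppose that \eqref{eq:rank} holds. A symmetric matrix of rank $r$ has an invertible principal $r\times r$ submatrix. So we may choose $T\subseteq R(I)$ with $|T|=\rank H(p)$ such that the principal submatrix $H(p)_T$ is invertible. Put
\begin{equation}\label{eq:PQ}
Q=N(I)\cup T,\qquad P=[n]\setminus Q=I\cup(R(I)\setminus T).
\end{equation}
Then $|P|=d$.

\begin{lemma}\label{lem:chart}
Suppose that \eqref{eq:rank} holds at $p$. In a neighborhood of $p$ in $\CC^n$, every solution of the equations $F_j=0$, $j\in Q$, lies in $\cU$. The coordinates $u_P$ map a neighborhood of $p$ in $X$ homeomorphically onto a neighborhood of $p_P$ in $\RR_{\ge0}^I\times\RR^{P\setminus I}$. In particular, $p$ is a limit of positive points of $X$.
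\end{lemma}

\begin{proof}
For $j\in N(I)$, the monomial $m_j$ is divisible by some $u_i$ with $i\in I$. So $\partial F_j/\partial u_l(p)=\delta_{jl}$ for all $l\in Q$. Together with \eqref{eq:jacobian}, this shows that the matrix $(\partial F_j/\partial u_l(p))_{j,l\in Q}$ is block triangular and invertible. By the implicit function theorem, the solutions of $F_j=0$, $j\in Q$, near $p$ form the graph $G$ of a holomorphic function of $u_P$, defined on a polydisc and real at real points.

The connected complex manifold $G$ has dimension $d$ and contains a neighborhood of $p$ in $\cU(\CC)$. As $\cU$ is irreducible, its local dimension at $p$ is $d$. Therefore the analytic subset $G\cap\cU(\CC)$ is all of $G$. Finally, the coordinates outside $I$ are positive at real points near $p$. So such a point of $G$ lies in $X$ exactly when $u_i\ge0$ for $i\in I$.
\end{proof}

Applying the lemma to all links, we obtain:

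\begin{corollary}\label{cor:manifold}
If $\cU$ is smooth and $I$ is an anticlique, then $X_I$ is a compact topological manifold of dimension $d-|I|$, with boundary $\bigcup_{j\in R(I)}X_{I\cup\{j\}}$.
\end{corollary}

\section{The potential}\label{sec:potential}

\subsection{Definition}
Let $K$ be the fractional vertex cover polytope of $\Gamma$,
\[
K=\{u\in[0,1]^n : u_i+u_j\ge1 \text{ for every edge } ij\}.
\]
If $ij$ is an edge and $u\in[0,1]^n$, then $m_i(u)\le u_j$. It follows that $X\subseteq K$.

On the triangle $\{(s,t)\in[0,1]^2: s+t\ge1\}$, put $\lambda(s,t)=\log s\,\log t$, with $\lambda(0,1)=\lambda(1,0)=0$. The bound $0\le\lambda(s,t)\le\log s\,\log(1-s)$ for $0<s<1$, and the same bound in $t$, show that $\lambda$ is continuous. Also, $\lambda$ is weakly decreasing in each variable. The \defn{potential} is the continuous function $W:K\to\RR$ given by
\[
W(u)=\sum_{\text{edges } ij}b_{ij}\,\lambda(u_i,u_j)+\sum_{i=1}^n c_i\Li_2(u_i).
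\]
We abbreviate $\zeta=\Li_2(1)=\pi^2/6$, so that $4\pi^2=24\zeta$.

For an anticlique $I$, let $K_I$ be the face of $K$ on which $u_i=0$ for $i\in I$. On this face $u_j=1$ for $j\in N(I)$, so $K_I$ is the polytope attached to the link at $I$. Writing $W_I$ for the potential of the link, we have
\begin{equation}\label{eq:restrict}
W|_{K_I}=W_I+\zeta\,c(N(I)).
\end{equation}

On $(0,1)^n$, in the coordinates $x_i=\log u_i$, the formula for the potential reads
\begin{equation}\label{eq:Wlog}
W=\tfrac12\,x^TBx+\sum_i c_i\Li_2(e^{x_i}).
\end{equation}
Its partial derivatives are $c_i(\log m_i-\log(1-u_i))$. So a positive point $p\in X$ is a critical point of \eqref{eq:Wlog}, and the Hessian there is $H(p)$.

At such a point, $\frac12x^TBx=\frac12\sum_i c_i\log p_i\log(1-p_i)$. Using \eqref{eq:restrict} for the other points of $X$, we find
\begin{equation}\label{eq:rogers}
W(p)=\sum_i c_i\,L(p_i)\qquad\text{for all } p\in X.
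\end{equation}
In particular, $W(p^S)=\zeta\,(c([n])-c(S))$.

\subsection{The congruence}
We write $\ii=\sqrt{-1}$. We first recall the monodromy of the dilogarithm.

\begin{lemma}\label{lem:monodromy}
Let $g$ be a piecewise $C^1$ path in $\CC\setminus\{0,1\}$ from $a$ to $b$, where $a,b\in(0,1)$. Let $x$ and $y$ be the continuous logarithms of $g$ and $1-g$ which are real at the initial point. Suppose that $y$ ends at $\log(1-b)+2\pi\ii\,l$. Then
\[
\int y\,dx\equiv \Li_2(a)-\Li_2(b)+2\pi\ii\,l\log b \pmod{4\pi^2\ZZ}.
\]
\end{lemma}

\begin{proof}
Both sides depend only on the homotopy class of $g$ relative to its endpoints. So we may assume that $g$ crosses the cuts $(-\infty,0)$ and $(1,\infty)$ transversally, finitely many times. Let $\Log$ and $\Li_2$ denote the principal branches. Between crossings we have $y=\Log(1-z)+2\pi\ii\,k$ for an integer $k$, and $y\,dx$ is the differential of
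\[
G=-\Li_2(z)+2\pi\ii\,k\Log z .
\]
At a crossing of $(-\infty,0)$, the integer $k$ is unchanged and $G$ jumps by $\pm4\pi^2k$. At an upward crossing of $(1,\infty)$, the function $\Log(1-z)$ drops by $2\pi\ii$, so $k$ increases by one, while $\Li_2(z)$ increases by $2\pi\ii\log z$. Thus $G$ has no jump there, nor at a downward crossing. The integral is therefore congruent to the final value of $G$ minus its initial value.
\end{proof}

\begin{theorem}\label{thm:congruence}
For all $p,q\in X$ we have $W(p)\equiv W(q)\pmod{4\pi^2\ZZ}$. Equivalently, for every $p\in X$ and every maximal anticlique $S$,
\[
\frac{6}{\pi^2}\sum_i c_i\,L(1-p_i)\in c(S)+24\,\ZZ.
\]
\end{theorem}

\begin{proof}
The two statements are equivalent by \eqref{eq:rogers}.

Suppose first that $p$ and $q$ are positive. The set $\cU(\CC)\cap(\CC^*)^n$ is Zariski open in an irreducible variety, so it is connected in the classical topology. Being semialgebraic, it contains a piecewise $C^1$ path from $p$ to $q$. No coordinate equals $1$ along this path, because $1-u_i=m_i\neq0$.

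Let $x_i$ and $y_i$ be the continuous logarithms of $u_i$ and $1-u_i$ along the path which are real at $p$. The identity $y=Ax$ holds at $p$, and hence along the whole path. At $q$ we have $x=\log q+2\pi\ii\,k$ for some $k\in\ZZ^n$, and so $y=\log(1-q)+2\pi\ii\,Ak$.

We compute $J=\sum_i c_i\int y_i\,dx_i$ in two ways. Since $B$ is symmetric, the integrand is the differential of $\frac12x^TBx$. Thus
\[
J=\tfrac12(\log q)^TB\log q-\tfrac12(\log p)^TB\log p+2\pi\ii\,k^TB\log q-2\pi^2\,k^TBk .
\]
On the other hand, Lemma~\ref{lem:monodromy} gives
\[
J\equiv\sum_i c_i\bigl(\Li_2(p_i)-\Li_2(q_i)\bigr)+2\pi\ii\,k^TB\log q\pmod{4\pi^2\ZZ}.
\]
The integer $k^TBk$ is even, because $B$ is symmetric with zero diagonal. Comparing the two expressions and using \eqref{eq:Wlog}, we get $W(p)\equiv W(q)$.

So the values of $W$ at positive points lie in one coset of $4\pi^2\ZZ$. By Lemma~\ref{lem:chart}, each corner is a limit of positive points, so its value lies in the same coset. Finally, let $p\in X$ have zero set $I$, and choose a maximal anticlique $S\supseteq I$. In the link at $I$, the point $p$ is positive and $p^S$ is a corner. What we have just proved, applied to this link, gives $W(p)\equiv W(p^S)$ by \eqref{eq:restrict}.
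\end{proof}

In particular, $W$ is locally constant on $X$.

\section{Sublevel sets of the potential}

The potential is not differentiable on all of $K$. In place of a gradient flow, we solve the equations \eqref{eq:u} one at a time.

\subsection{The sweep}
Let $\Phi_i$ be the polynomial map which replaces $u_i$ by $1-m_i(u)$ and fixes the other coordinates. We note that $m_i$ does not involve $u_i$.

\begin{lemma}\label{lem:step}
We have $\Phi_i(K)\subseteq K$. If $u\in K$ and $\Phi_i(u)\neq u$, then $W$ is strictly decreasing along the segment from $u$ to $\Phi_i(u)$.
\end{lemma}

\begin{proof}
Let $u\in K$, and put $m=m_i(u)$. For each neighbor $j$ of $i$ we have $(1-m)+u_j\ge1$, which proves the first claim.

If $m=0$, then some neighbor of $i$ has coordinate $0$. So $u_i=1$ and $\Phi_i(u)=u$. If $m>0$, then as a function of the $i$-th coordinate $s\in(0,1)$, the potential is $c_i(\log m\,\log s+\Li_2(s))$ plus a constant. Its derivative is
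\[
c_i\,\frac{\log m-\log(1-s)}{s},
\]
which has the sign of $s-(1-m)$. The second claim follows, since $W$ is continuous on the closed segment.
\end{proof}

\begin{corollary}\label{cor:localmin}
Every local minimum of $W$ on $K$ lies in $X$.
\end{corollary}

Define the \defn{sweep} to be $\Phi=\Phi_n\circ\cdots\circ\Phi_1:K\to K$. By Lemma~\ref{lem:step}, we have $W(\Phi(u))\le W(u)$, with equality only for $u\in X$. Following the $n$ segments in turn gives a homotopy from the identity to $\Phi$. This homotopy fixes $X$ pointwise, and $W$ never increases along it. The same then holds for every power of $\Phi$.

\subsection{Consequences for sublevel sets}
Write $K^{\le t}=\{u\in K: W(u)\le t\}$.

\begin{lemma}\label{lem:descent}
Suppose that $s\le t$ and that $[s,t]$ is disjoint from $W(X)$. Then $\Phi^k(K^{\le t})\subseteq K^{\le s}$ for all large $k$.
\end{lemma}

\begin{proof}
The continuous function $W-W\circ\Phi$ is positive on the compact set $W^{-1}([s,t])$, so it is at least some $\eta>0$ there. Any $k>(t-s)/\eta$ will do.
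\end{proof}

\begin{proposition}\label{prop:connected}
If $W\le w$ on $X$, then $K^{\le w}$ is connected.
\end{proposition}

\begin{proof}
Let $t>w$. By Lemma~\ref{lem:descent}, we have $\Phi^k(K)\subseteq K^{\le t}$ for some $k$. The set $\Phi^k(K)$ is connected, and every $u\in K^{\le t}$ is joined to $\Phi^k(u)$ by a path in $K^{\le t}$. So $K^{\le t}$ is connected. Thus $K^{\le w}=\bigcap_{t>w}K^{\le t}$ is a nested intersection of compact connected sets.
\end{proof}

Let $M$ be the set on which $W$ attains its minimum over $K$. By Corollary~\ref{cor:localmin} and Theorem~\ref{thm:congruence}, it is a union of connected components of $X$.

\begin{proposition}\label{prop:retract}
Let $w=\min_K W$, and let $t>w$ be such that $(w,t]$ is disjoint from $W(X)$. Then $M$ is a deformation retract of $K^{\le t}$. This applies in particular whenever $w<t<w+24\zeta$.
\end{proposition}

\begin{proof}
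The set $M$ is compact and semialgebraic, so it is triangulable \cite[Theorem 9.2.1]{BCR}. Hence there is a retraction $r$ onto $M$ from a neighborhood of $M$ in $\RR^n$ \cite[Theorem A.7]{Hat}. As $s$ decreases to $w$, the compact sets $K^{\le s}$ shrink to $M$. Since $K$ is convex and $W$ is uniformly continuous, we can choose $s\in(w,t)$ such that $r$ is defined on $K^{\le s}$, and such that the segment from $u$ to $r(u)$ lies in $K^{\le t}$ for all $u\in K^{\le s}$.

By Lemma~\ref{lem:descent}, choose $k$ with $\Phi^k(K^{\le t})\subseteq K^{\le s}$. The homotopy from the identity to $\Phi^k$, followed by the straight-line homotopy to $r\circ\Phi^k$, is the required deformation retraction. The last sentence follows from Theorem~\ref{thm:congruence}.
\end{proof}

\section{Local minima}\label{sec:minima}

In this section we assume that $\cU$ is smooth. The \defn{index} of $p\in X$ is the number of negative eigenvalues of $H(p)$. At a corner, $H(p)$ is the empty matrix and the index is zero.

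We use the following fact. If a real symmetric matrix has rank $r$, then it has the same number of negative eigenvalues as any invertible principal $r\times r$ submatrix, because the corresponding Schur complement is zero.

\begin{lemma}\label{lem:index}
The index is locally constant on $X$.
\end{lemma}

\begin{proof}
Let $p\in X$ have zero set $I$, and choose $T$, $P$ and $Q$ as in \eqref{eq:PQ}. A point $q\in X$ near $p$ has zero set $I'\subseteq I$. Putting $N'=N(I)\setminus N(I')$, we have
\[
R(I')=(P\setminus I')\sqcup T\sqcup N'.
\]
Since $|P\setminus I'|=d-|I'|$, condition \eqref{eq:rank} at $q$ says that $H(q)$ has rank $|T\cup N'|$.

Consider the principal submatrix of $H(q)$ on $T\cup N'$ as $q\to p$ with $I'$ fixed. Its off-diagonal entries are constant. Its $T$-block tends to $H(p)_T$, and its diagonal entries in $N'$ tend to $+\infty$. So the $N'$-block is eventually positive definite with inverse tending to zero, and its Schur complement tends to the invertible matrix $H(p)_T$. Hence, for $q$ near $p$, this submatrix is invertible and has as many negative eigenvalues as $H(p)_T$. There are finitely many possibilities for $I'$, and the lemma follows.
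\end{proof}

\begin{lemma}\label{lem:minimum}
A point $p\in X$ of index zero is a local minimum of $W$ on $K$.
\end{lemma}

\begin{proof}
Keep the notation $I$, $T$, $P$, $Q$. The matrix $H(p)_T$ is now positive definite. If $v\in K$ and $v_P=p_P$, then $v\in K_I$, so $v$ differs from $p$ only in the coordinates in $T$. As a function of the logarithms of these coordinates, $W_I$ has a critical point at $p$ with Hessian $H(p)_T$. So there is an $\epsilon>0$ such that
\begin{equation}\label{eq:strict}
W(v)>W(p)\qquad\text{whenever } v\in K,\quad v_P=p_P,\quad 0<\|v-p\|_\infty\le\epsilon .
\end{equation}

Suppose that points $u^{(k)}\in K$ converge to $p$ and satisfy $W(u^{(k)})<W(p)$. For large $k$, let $v^{(k)}$ minimize $W$ on the compact set
\[
C_k=\{v\in K: v_P=u^{(k)}_P,\ \|v_Q-p_Q\|_\infty\le\epsilon\},
\]
which contains $u^{(k)}$. Then $W(v^{(k)})<W(p)$. By \eqref{eq:strict}, the only possible limit point of the $v^{(k)}$ is $p$, so $v^{(k)}\to p$.

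Let $j\in Q$. Since $\Phi_j(v^{(k)})\to\Phi_j(p)=p$, the point $\Phi_j(v^{(k)})$ lies in $C_k$ for large $k$. By Lemma~\ref{lem:step} and minimality, it equals $v^{(k)}$. Thus $F_j(v^{(k)})=0$ for all $j\in Q$, and Lemma~\ref{lem:chart} shows that $v^{(k)}\in X$ for large $k$. But $W$ is locally constant on $X$, so $W(v^{(k)})=W(p)$ for large $k$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:24}
If $\cU$ is smooth and $c(S)\le24$ for some maximal anticlique $S$, then $X$ is connected.
\end{proposition}

\begin{proof}
We may assume that $n>0$. Put $w=W(p^S)$. The point $(1,\ldots,1)$ does not solve \eqref{eq:u}, so \eqref{eq:rogers} gives, for every $p\in X$,
\[
W(p)<\zeta\,c([n])=w+\zeta\,c(S)\le w+24\zeta .
\]
By Theorem~\ref{thm:congruence}, it follows that $W\le w$ on $X$. So $K^{\le w}$ contains $X$, and it is connected by Proposition~\ref{prop:connected}.

Let $Y$ be the component of $X$ containing $p^S$. By Lemmas~\ref{lem:index} and~\ref{lem:minimum}, every point of $Y$ is a local minimum of $W$, with value $w$. As $X$ has finitely many components, there is an open set $O\subseteq K$ with $O\cap X=Y$ on which $W\ge w$. Any point of $O\cap K^{\le w}$ is a local minimum, and so lies in $Y$ by Corollary~\ref{cor:localmin}. Thus $Y$ is open and closed in $K^{\le w}$. We conclude that $Y=K^{\le w}=X$.
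\end{proof}

\section{The anticlique complex}

\subsection{From faces to links}
The stratification of $X$ transfers information from $X$ to $\cI$.

\begin{proposition}\label{prop:nerve}
Let $\cU$ be smooth. Suppose that $Y$ is a union of components of $X$ such that $Y_I=Y\cap X_I$ is nonempty and contractible for every anticlique $I$. Then $\cI$ is a homology sphere.
\end{proposition}

\begin{proof}
Fix an anticlique $I$ and put $e=d-|I|$. If $e=0$, then the link of $I$ is $\{\emptyset\}$, the sphere of dimension $-1$.

Let $e>0$. The set $Y_I$ is a union of components of $X_I$. By Corollary~\ref{cor:manifold}, it is a compact contractible $e$-manifold with boundary $\bigcup_{j\in R(I)}Y_{I\cup\{j\}}$. By Lefschetz duality, this boundary has the integral homology of $S^{e-1}$.

For a nonempty set $J\subseteq R(I)$, the intersection $\bigcap_{j\in J}Y_{I\cup\{j\}}$ is contractible if $J$ is an anticlique, and is empty otherwise. These compact semialgebraic sets are subcomplexes of a common triangulation \cite[Theorem 9.2.1]{BCR}. By the nerve theorem \cite[Theorem 10.6]{Bjo}, the boundary of $Y_I$ is homotopy equivalent to the anticlique complex of $\Gamma_{R(I)}$, which is the link of $I$.
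\end{proof}

\begin{theorem}\label{thm:contractible}
Let $\cU$ be a smooth symmetrizable binary geometry. Suppose that $X$ is connected, or that $c(S)\le24$ for some maximal anticlique $S$. Then $X_I$ is a compact contractible manifold with boundary of dimension $d-|I|$ for every anticlique $I$, and $\cI$ is a homology sphere.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:24}, the set $X$ is connected in either case. So $W$ is constant on $X$, and hence on each $X_I$. By Corollary~\ref{cor:localmin}, applied to the link at $I$, the set of minima of $W$ on $K_I$ is then exactly $X_I$. Proposition~\ref{prop:retract} applies to this link with $t$ arbitrarily large. It shows that $X_I$ is a deformation retract of the convex set $K_I$. The remaining claims follow from Corollary~\ref{cor:manifold} and Proposition~\ref{prop:nerve}.
\end{proof}

\subsection{Vertices of small degree}
We now suppose that $\cU$ is symmetric, and take every $c_i=1$. All corners then have the same potential, $w_0=(n-d)\zeta$. Call $\cU$ \defn{good} if $\min_KW=w_0$ and the set $M$ of minima is contractible. By \eqref{eq:restrict}, the link at $I$ is good exactly when the minimum of $W$ on $K_I$ is $w_0$ and is attained on a contractible set.

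\begin{lemma}\label{lem:degree}
Let $i$ be a vertex of $\Gamma$ of degree at most $23$. If the link at $\{i\}$ is good, then $\cU$ is good.
\end{lemma}

\begin{proof}
Define a homotopy $h_\tau:K\to K$, for $0\le\tau\le1$, in two stages. First raise the coordinates of the neighbors of $i$ linearly to $1$. Then lower $u_i$ linearly to $0$. Both stages stay in $K$. In the first stage, no term $\lambda(u_j,u_l)$ increases, and at most $23$ dilogarithms increase, each by at most $\zeta$. In the second stage, $W$ does not increase. Therefore
\begin{equation}\label{eq:cost}
W(h_\tau(u))\le W(u)+23\zeta\qquad\text{and}\qquad h_1(K)\subseteq K_{\{i\}} .
\end{equation}
Since the link is good, we get $w_0-23\zeta\le\min_KW\le w_0$. The minimum is attained on $X$, so it equals $w_0$ by Theorem~\ref{thm:congruence}.

Put $t=w_0+23\zeta$. By Proposition~\ref{prop:retract}, the inclusion $M\hookrightarrow K^{\le t}$ is a homotopy equivalence. By \eqref{eq:cost}, it is homotopic to a map into $K_{\{i\}}\cap K^{\le t}$. This last set is contractible, by Proposition~\ref{prop:retract} applied to the link. So $M$ is contractible.
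\end{proof}

The next theorem contains Theorem~\ref{thm:mainsym}.

\begin{theorem}\label{thm:symmetric}
Let $\cU$ be a smooth symmetric binary geometry. Suppose that, for every anticlique $I$ with $d-|I|\ge25$, the graph $\Gamma_{R(I)}$ has a vertex of degree at most $23$. Then $\cI$ is a homology sphere. Moreover, all corners lie in one component of $X$, and this component is contractible.
\end{theorem}

\begin{proof}
The hypotheses pass to links. We show by induction on $d$ that $\cU$ is good. If $d\le24$, then $X$ is contractible by Theorem~\ref{thm:contractible}, so $W=w_0$ on $X$ and $M=X$. If $d\ge25$, we apply Lemma~\ref{lem:degree} to a vertex of degree at most $23$.

It follows that all links are good. So, for every anticlique $I$, the set $M\cap X_I$ is the set of minima of $W$ on $K_I$, and it is contractible. Now apply Proposition~\ref{prop:nerve} with $Y=M$.
\end{proof}

\begin{remark}
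Neither Proposition~\ref{prop:retract} nor Lemma~\ref{lem:degree} uses smoothness. So, for any symmetrizable binary geometry with $X$ connected, every $X_I$ with $I\in\cI$ is contractible. Likewise, for any symmetric binary geometry whose graph has maximum degree at most $23$, the corners lie in one component of $X$, and it is contractible.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{The pentagon}
Let $\Gamma$ be the $5$-cycle and let $A$ be its adjacency matrix. Then $d=2$, the scheme $\cU$ is the dihedral partial compactification of $\mathcal M_{0,5}$, and $X$ is a curved pentagon. By \eqref{eq:rogers}, the constancy of $W$ on $X$ is the five-term relation $\sum_iL(u_i)=\pi^2/2$. The equality $M=X$ says that
\[
\sum_{i\in\ZZ/5}\bigl(\lambda(u_i,u_{i+1})+\Li_2(u_i)\bigr)\ \ge\ \frac{\pi^2}{2}\qquad\text{on } K,
\]
with equality exactly on the pentagon.

\subsection{A reducible system}
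Let $\Gamma$ be a single edge, with $a_{12}=a_{21}=2$. The equations $u_1+u_2^2=u_2+u_1^2=1$ do not define a binary geometry. Their nonnegative solutions are $(0,1)$, $(1,0)$ and $(\rho,\rho)$, where $\rho=(\sqrt5-1)/2$. The first two are the minima of $W$, with value $\pi^2/6$. The third is the mountain pass between them, with value $2L(\rho)=\pi^2/5$.

Here the set of minima is not contractible, and its topology is killed at a height of only $\pi^2/30$ above the minimum. For a binary geometry, irreducibility forces any such height to be at least $4\pi^2$. We do not know a binary geometry for which $W$ takes two different values on $X$. By the proof of Theorem~\ref{thm:contractible}, a smooth symmetrizable binary geometry whose complex is not a homology sphere would have to be one.

\end{document}
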